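\documentclass[10pt,letterpaper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Contact three-manifolds and supergravity: a short proof]{A short proof of the product theorem for contact metric three-manifolds in six-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Murcia and Shahbazi that the product of a Lorentzian and a Riemannian $\varepsilon\eta\,$-Einstein three-manifold, with matching constants, carries a Ricci-flat metric connection with isotropic, closed and co-closed skew torsion, and hence solves the equations of six-dimensional supergravity with constant dilaton. We write the torsion as $\theta_+\wedge\omega+\ast(\theta_-\wedge\omega)$, where $\omega$ is the area form of the Riemannian contact plane and $\theta_\pm$ are one-forms of equal norm. The two summands do not interact, so the Einstein equation reduces to a single contraction of a decomposable form. The same argument shows that the $\varepsilon\eta\,$-Einstein conditions are necessary.
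\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the dilaton is held constant, the bosonic equations of six-dimensional minimal supergravity coupled to a tensor multiplet \cite{NS} become a problem in Lorentzian geometry with torsion. The unknowns are a Lorentzian metric $\g$ and a three-form $\HH$ on an oriented six-manifold $M$, and the equations are
\begin{equation}
\label{eq:sugra}
\Ric(\nabla^{\HH})=0\, ,\qquad \dd\HH=0\, ,\qquad \dd\ast\HH=0\, ,\qquad |\HH|^2=0\, ,
\end{equation}
where $\nabla^{\HH}$ is the metric connection with torsion $\HH$. The basic solution is $\mathrm{AdS}_3\times S^3$, on which $\HH$ is built from the volume forms of the factors, in the manner of Freund and Rubin \cite{FR}. Murcia and Shahbazi \cite{MS} extended it to a large class of products of contact-type three-manifolds. The purpose of this note is to simplify the proof of their main result \cite[Theorems 1.1 and 5.4]{MS}, which reads as follows.

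\begin{thm}
\label{thm:intro}
Let $(\lambda,l)\in\mathbb{R}^2$ and $\varepsilon\in\{-1,0,1\}$. Let $(N,\chi,\alpha_N,\varepsilon)$ be a Lorentzian $\varepsilon\eta\,$-Einstein three-manifold with constants $(\lambda^2,l^2)$, and let $(X,h,\alpha_X)$ be a Riemannian one with constants $(\lambda^2,\varepsilon l^2)$. Then
\begin{equation}
\label{eq:ansatz}
\g=\chi\oplus h\, ,\qquad
\HH_{\lambda,l}=\lambda\,\nu_\chi+l\,(\ast_\chi\alpha_N)\wedge\alpha_X+l\,\alpha_N\wedge(\ast_h\alpha_X)+\lambda\,\nu_h
\end{equation}
is a solution of \eqref{eq:sugra} on $M=N\times X$. That is, $\nabla^{\HH_{\lambda,l}}$ is a Ricci-flat metric connection whose torsion is totally skew-symmetric, isotropic, closed and co-closed.
\end{thm}

\noindent
The terminology is recalled in Section \ref{sec:contact}. In \cite{MS} the two middle terms of $\HH_{\lambda,l}$ are printed with coefficient $l/3$. With the standard wedge product the coefficient is $l$, as we explain in Remark \ref{rem:norm}. The classification results of \cite{MS} are separate from Theorem \ref{thm:intro}, and we neither use nor reprove them.

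The proof in \cite{MS} is a direct verification on the four summands of $\HH_{\lambda,l}$. Closedness, co-closedness and isotropy each receive their own computation. The Einstein equation is then checked on the blocks $TN\otimes TN$, $TX\otimes TX$ and $TN\otimes TX$, using contraction formulae for each factor. The last block, which vanishes because two terms proportional to $\lambda l$ cancel, is left to the reader. Murcia's later account \cite[Theorem 1]{M} also checks the four equations in turn, and obtains isotropy from $\HH\wedge\ast\HH$. We know of no other proof.

Our argument replaces the $3+3$ splitting of $TM$ by the $4+2$ splitting defined by the contact plane of $X$. If $\omega$ is the area form of this plane, then
\begin{equation}
\label{eq:key}
\HH_{\lambda,l}=\theta_+\wedge\omega+\ast(\theta_-\wedge\omega)\, ,\qquad \theta_\pm=l\,\alpha_N\pm\lambda\,\alpha_X\, .
\end{equation}
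The algebraic content of the theorem can be read off from this formula:
\begin{itemize}
\item The Hodge star exchanges $\theta_+$ and $\theta_-$, so co-closedness follows from closedness.
\item Isotropy is the equality $|\theta_+|^2=|\theta_-|^2$.
\item The first summand has two legs along the plane and the second has none, so they remain orthogonal after contraction with any vector. The Einstein equation therefore has no cross terms, and the only contraction to compute is that of $\theta\wedge\omega$.
\end{itemize}
There are no blocks to treat separately, and no contraction formula on the Lorentzian factor is needed.

We have not found \eqref{eq:key} in the literature, but the other ingredients are known. The Hodge dual of $\HH_{\lambda,l}$ is computed term by term in \cite{MS,M}. For closedness we write $\HH_{\lambda,l}$ as a sum of volume forms and an exact form; fluxes on products of warped $\mathrm{AdS}_3$ and warped $S^3$ are presented in this way by Maurelli, Noris, Oyarzo, Samtleben and Trigiante \cite[Eq.~(4.3)]{MNOST}. The second identity in \eqref{eq:hodge} below expresses the invariance of the stress tensor under Hodge duality, which is classical in electromagnetism \cite{MW}.

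The note is organized as follows. Section \ref{sec:contact} fixes conventions and definitions, Section \ref{sec:plane} contains the one lemma we need, and Section \ref{sec:sugra} proves Theorem \ref{thm:intro} together with its converse. Appendix \ref{app:ricci} recalls the derivation of the standard formula for $\Ric(\nabla^{\HH})$.

\section{\texorpdfstring{$\varepsilon\eta\,$}{Epsilon-eta}-Einstein three-manifolds}
\label{sec:contact}

Lorentzian metrics have signature $(-,+,\dots,+)$. The wedge product is normalized by $(e^1\wedge\dots\wedge e^p)(e_1,\dots,e_p)=1$ for dual bases, and the monomials in an orthonormal coframe form an orthonormal basis for the inner product of forms. We write $|\beta|^2=\langle\beta,\beta\rangle$, which may have either sign. The Hodge star is defined by $\beta\wedge\ast\gamma=\langle\beta,\gamma\rangle\,\nu$, where $\nu$ is the volume form. The following notions are those of \cite[Definitions 2.1 and 4.1]{MS}.

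\begin{definition}
An {\bf $\varepsilon\,$-contact three-manifold} is an oriented three-manifold with a Riemannian or Lorentzian metric $g$ and a one-form $\alpha$ such that $\alpha=\ast_g\dd\alpha$ and $|\alpha|^2=\varepsilon\in\{-1,0,1\}$. In the Riemannian case we take $\varepsilon=1$ and omit it from the notation. The manifold is {\bf $\varepsilon\eta\,$-Einstein with constants $(\lambda^2,\kappa)$} if
\[
2\,\Ric^g=\mathfrak{s}_g\left((\lambda^2+\kappa\,\varepsilon)\,g-2\kappa\,\alpha\otimes\alpha\right) ,
\]
where $\mathfrak{s}_g=1$ in the Riemannian case, while $\mathfrak{s}_g=-1$ and $\kappa\geq 0$ in the Lorentzian case.
\end{definition}

\noindent
In dimension three $\ast_g^2=\mathfrak{s}_g$. Hence a Lorentzian $\varepsilon\,$-contact manifold $(N,\chi,\alpha_N,\varepsilon)$ and a Riemannian one $(X,h,\alpha_X)$ satisfy
\begin{equation}
\label{eq:contact}
\dd\alpha_N=-\ast_\chi\alpha_N\, ,\qquad \dd\alpha_X=\ast_h\alpha_X\, .
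\end{equation}
Setting $\rho=\lambda^2+\varepsilon l^2$, the curvature hypotheses of Theorem \ref{thm:intro} are
\begin{equation}
\label{eq:eta}
2\,\Ric^\chi=2l^2\,\alpha_N\otimes\alpha_N-\rho\,\chi\, ,\qquad
2\,\Ric^h=\rho\,h-2\varepsilon l^2\,\alpha_X\otimes\alpha_X\, .
\end{equation}
We orient $N\times X$ by $\nu_\chi\wedge\nu_h$ and omit pull-backs from the notation. For a $p$-form $\beta$ on $N$ and a $q$-form $\gamma$ on $X$, the definition of the Hodge star gives
\begin{equation}
\label{eq:product}
\ast(\beta\wedge\gamma)=(-1)^{q(3-p)}\,(\ast_\chi\beta)\wedge(\ast_h\gamma)\, ,
\end{equation}
where the sign comes from moving a $q$-form past $\ast_\chi\beta$.

\section{Three-forms adapted to a space-like plane}
\label{sec:plane}

Let $V$ be an oriented six-dimensional Lorentzian vector space. Recall that $\ast^2=1$ on three-forms, and that for every form $F$ and every $v\in V$:
\begin{equation}
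\label{eq:hodge}
|{\ast F}|^2=-|F|^2\, ,\qquad |\iota_v{\ast F}|^2=|\iota_vF|^2-|v|^2|F|^2\, .
\end{equation}
The second identity follows from the first, because $\iota_v{\ast F}=\ast(F\wedge v^\flat)$ and $|F\wedge v^\flat|^2=|v|^2|F|^2-|\iota_vF|^2$.

\begin{lemma}
\label{lemma:plane}
Let $\cD\subset V$ be a space-like plane with unit area form $\omega\in\Lambda^2V^\ast$, and let $v\mapsto v_\cD$ be the orthogonal projection onto $\cD$. Let $\theta_\pm$ be one-forms vanishing on $\cD$, with $|\theta_+|^2=|\theta_-|^2=\rho$. Then $\HH=\theta_+\wedge\omega+\ast(\theta_-\wedge\omega)$ satisfies
\[
|\HH|^2=0\, ,\qquad |\iota_v\HH|^2=\theta_+(v)^2+\theta_-(v)^2+\rho\left(2|v_\cD|^2-|v|^2\right) .
\]
\end{lemma}

\begin{proof}
Using $V=\cD\oplus\cD^\perp$, grade forms by their number of legs along $\cD$; distinct grades are orthogonal. Put $F_\pm=\theta_\pm\wedge\omega$, so that $|F_\pm|^2=\rho$. The form $F_+$ has two legs along $\cD$, the form $\ast F_-$ has none, and $\iota_v$ removes at most one. Therefore $F_+\perp\ast F_-$ and $\iota_vF_+\perp\iota_v{\ast F_-}$, and \eqref{eq:hodge} gives
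\[
|\HH|^2=\rho-\rho=0\, ,\qquad |\iota_v\HH|^2=|\iota_vF_+|^2+|\iota_vF_-|^2-\rho\,|v|^2\, .
\]
Finally, the two terms of $\iota_vF_\pm=\theta_\pm(v)\,\omega-\theta_\pm\wedge\iota_v\omega$ have different grades, and $|\iota_v\omega|^2=|v_\cD|^2$. Hence $|\iota_vF_\pm|^2=\theta_\pm(v)^2+\rho\,|v_\cD|^2$.
\end{proof}

\section{Six-dimensional supergravity on products of \texorpdfstring{$\varepsilon\,$}{epsilon}-contact manifolds}
\label{sec:sugra}

As in \cite{MS,M}, we use the standard expression of $\Ric(\nabla^{\HH})$ in terms of the Levi-Civita connection, see \cite[Section 2]{FI} or Appendix \ref{app:ricci}. It shows that, for a co-closed three-form $\HH$,
\begin{equation}
\label{eq:einstein}
\Ric(\nabla^{\HH})=0\quad\Longleftrightarrow\quad 2\,\Ric^{\g}(v,v)=|\iota_v\HH|^2\quad\text{for all } v\in TM\, .
\end{equation}
The next statement contains Theorem \ref{thm:intro} and its converse.

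\begin{thm}
\label{thm:main}
Let $(N,\chi,\alpha_N,\varepsilon)$ and $(X,h,\alpha_X)$ be $\varepsilon\,$-contact three-manifolds, Lorentzian and Riemannian respectively. For $(\lambda,l)\in\mathbb{R}^2$ define $(\g,\HH_{\lambda,l})$ on $M=N\times X$ by \eqref{eq:ansatz}. Then $\HH_{\lambda,l}$ is closed, co-closed and isotropic, and $\nabla^{\HH_{\lambda,l}}$ is Ricci-flat if and only if $N$ and $X$ are $\varepsilon\eta\,$-Einstein with constants $(\lambda^2,l^2)$ and $(\lambda^2,\varepsilon l^2)$ respectively.
\end{thm}

\begin{proof}
By \eqref{eq:contact} we have $\HH_{\lambda,l}=\lambda(\nu_\chi+\nu_h)-l\,\dd(\alpha_N\wedge\alpha_X)$, which is closed for all $(\lambda,l)$.

Let $\cD\subset TX\subset TM$ be the contact plane of $X$, that is, the kernel of $\alpha_X$ in $TX$. Its area form is $\omega=\ast_h\alpha_X$. The one-forms $\theta_\pm=l\,\alpha_N\pm\lambda\,\alpha_X$ vanish on $\cD$, and $|\theta_\pm|^2=\varepsilon l^2+\lambda^2=\rho$. From $\alpha_X\wedge\omega=\nu_h$ and \eqref{eq:product} we get
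\[
\theta_+\wedge\omega=l\,\alpha_N\wedge(\ast_h\alpha_X)+\lambda\,\nu_h\, ,\qquad
\ast(\theta_-\wedge\omega)=l\,(\ast_\chi\alpha_N)\wedge\alpha_X+\lambda\,\nu_\chi\, ,
\]
and the sum of these equations is \eqref{eq:key}. Since $\ast^2=1$, applying $\ast$ to \eqref{eq:key} exchanges $\theta_+$ and $\theta_-$. Thus $\ast\HH_{\lambda,l}=\HH_{-\lambda,l}$, which is closed.

Lemma \ref{lemma:plane} now gives $|\HH_{\lambda,l}|^2=0$. As $|v_\cD|^2=h(v,v)-\alpha_X(v)^2$, it also gives
\begin{align*}
|\iota_v\HH_{\lambda,l}|^2
&=2l^2\alpha_N(v)^2+2\lambda^2\alpha_X(v)^2+\rho\left(h(v,v)-2\alpha_X(v)^2-\chi(v,v)\right)\\
&=\left[\,2l^2\alpha_N(v)^2-\rho\,\chi(v,v)\,\right]+\left[\,\rho\,h(v,v)-2\varepsilon l^2\alpha_X(v)^2\,\right] .
\end{align*}
The two brackets are the right-hand sides of \eqref{eq:eta} evaluated on $v$. Since $\Ric^{\g}=\Ric^\chi\oplus\Ric^h$, the condition in \eqref{eq:einstein} holds if and only if \eqref{eq:eta} does.
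\end{proof}

\begin{remark}
\label{rem:norm}
We compare \eqref{eq:ansatz} with the formula printed in \cite{MS,M}, where the mixed terms carry the coefficient $l/3$. Write $(F\circ F)(u,v)=2\langle\iota_uF,\iota_vF\rangle$ for the contraction over two indices. For $F=\alpha_N\wedge\ast_h\alpha_X$, the proof in \cite{MS} uses $F\circ F=18\,\alpha_N\otimes\alpha_N$ on $TN$, whereas the standard wedge product gives $2\,\alpha_N\otimes\alpha_N$. The other mixed term carries the same factor of nine. The mixed products entering the Einstein equation in \cite{MS} are therefore three times ours, and the three-form for which that equation is verified there is exactly \eqref{eq:ansatz}.

If the printed formula is instead read with the standard wedge product, it is our $\HH_{\lambda,l/3}$. By Theorem \ref{thm:main} this gives a solution precisely when the constants are $(\lambda^2,l^2/9)$ and $(\lambda^2,\varepsilon l^2/9)$, so under that reading the constants in \cite{MS} must be corrected accordingly. Both readings describe the same set of solutions.
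\end{remark}

\begin{remark}
In the two-parameter family of Theorem \ref{thm:intro} the factors vary with $(\lambda,l)$. Indeed, if $\alpha_N$ is not identically zero, then $\chi$ and $\alpha_N\otimes\alpha_N$ are linearly independent at some point, and \eqref{eq:eta} determines $l^2$ and $\lambda^2$. On a fixed pair of factors only the signs of $\lambda$ and $l$ are then free.
\end{remark}

\appendix

\section{Ricci curvature of a connection with skew torsion}
\label{app:ricci}

The formula behind \eqref{eq:einstein} is usually stated for Riemannian metrics, so we include its proof in arbitrary signature. Write $\nabla^{\HH}=\nabla+A$, where $\nabla$ is the Levi-Civita connection and $\g(A_uv,w)=\frac12\HH(u,v,w)$. Each $A_u$ is skew-adjoint and $A_uv=-A_vu$. Hence
\[
\mathrm{R}^{\HH}(x,u)v=\mathrm{R}^{\g}(x,u)v+(\nabla_xA)_uv-(\nabla_uA)_xv+A_xA_uv+A_uA_vx\, .
\]
Take the trace in $x$. The third and fourth terms are skew-adjoint as functions of $x$ and contribute nothing. The second contributes $-\frac12\delta\HH(u,v)$, where $\delta=\pm\ast\dd\,\ast$ is the codifferential, and the last contributes $\mathrm{Tr}(A_uA_v)=-\frac12\langle\iota_u\HH,\iota_v\HH\rangle$. Therefore
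\[
\Ric(\nabla^{\HH})(u,v)=\Ric^{\g}(u,v)-\tfrac12\langle\iota_u\HH,\iota_v\HH\rangle-\tfrac12\,\delta\HH(u,v)\, .
\]
If $\HH$ is co-closed this tensor is symmetric, and \eqref{eq:einstein} follows by polarization.

\begin{thebibliography}{9}

\bibitem{FR}
P.~G.~O.~Freund and M.~A.~Rubin, \emph{Dynamics of dimensional reduction}, Phys. Lett. B \textbf{97} (1980), 233--235.

\bibitem{FI}
Th.~Friedrich and S.~Ivanov, \emph{Parallel spinors and connections with skew-symmetric torsion in string theory}, Asian J. Math. \textbf{6} (2002), 303--335, arXiv:math/0102142.

\bibitem{MNOST}
S.~Maurelli, R.~Noris, M.~Oyarzo, H.~Samtleben and M.~Trigiante, \emph{Supersymmetric warped solutions from Type IIB orientifold reduction}, JHEP \textbf{08} (2025), 013, arXiv:2504.16822.

\bibitem{MW}
C.~W.~Misner and J.~A.~Wheeler, \emph{Classical physics as geometry}, Ann. Physics \textbf{2} (1957), 525--603.

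\bibitem{M}
\'A.~Murcia, \emph{$\varepsilon\,$-contact structures and six-dimensional supergravity}, in: Developments in Lorentzian Geometry, Springer, 2022, arXiv:2106.07602.

\bibitem{MS}
\'A.~Murcia and C.~S.~Shahbazi, \emph{Contact metric three manifolds and Lorentzian geometry with torsion in six-dimensional supergravity}, J. Geom. Phys. \textbf{158} (2020), 103868, arXiv:1912.08723.

\bibitem{NS}
H.~Nishino and E.~Sezgin, \emph{Matter and gauge couplings of $N=2$ supergravity in six dimensions}, Phys. Lett. B \textbf{144} (1984), 187--192.

\end{thebibliography}

\end{document}
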